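# Ballisticity and Gaussian fluctuations of excited random walks in dimensions four and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an excited random walk on $\mathbb Z^d$ in an i.i.d. uniformly elliptic cookie environment, with arbitrary cookie drifts. If with positive probability it advances in some direction at least as fast as $n^\gamma$, where $\gamma>4/(d+1)$, then it has a deterministic non-zero velocity and satisfies an invariance principle. This holds for $d\ge5$, and for $d=4$ with boundedly many cookies. As an application, for $d\ge 8$ and a large class of signed cookies, directional transience obeys a zero-one law and implies ballisticity.

## 1 Introduction

Excited random walk goes back to Benjamini and Wilson [4], and its version with stacks of cookies to Zerner [26, 27]. The survey of Kosygina and Zerner [15] describes a detailed theory in dimension one. In higher dimensions little is known once the cookies may push against each other.

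The model is the following. Let $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$. A *cookie environment* $\omega$ assigns a probability vector $\omega(x,i,\cdot)$ on $\mathcal E$ to every $x\in\mathbb Z^d$ and $i\ge1$. The walk starts at $X_0=0$ and moves according to
$$P_\omega(X_{n+1}=X_n+e\mid X_0,\dots,X_n)=\omega\big(X_n,\#\{k\le n:X_k=X_n\},e\big).$$
When $\omega$ has law $\mu$, the annealed law is $\mathbb P_0=\int P_\omega\,d\mu(\omega)$.

We call $\mu$ *i.i.d.* if the stacks $\omega(x,\cdot,\cdot)$ are i.i.d.; any dependence within a stack is allowed. It is *uniformly elliptic* if $\omega\ge\kappa$ a.s. for some $\kappa>0$. It is *bounded* if there is an $M$ such that a.s. $\omega(x,i,\cdot)$ is uniform for all $i>M$. For $\ell\in\mathbb R^d\setminus\{0\}$ let $A_\ell=\{X_n\cdot\ell\to\infty\}$. Write $R_n=\#\{X_0,\dots,X_n\}$.

For $d=1$, Amir, Berger and Orenshtein [1] proved that $A_\ell$ has probability zero or one, and deduced a law of large numbers. A transient walk on the line can nevertheless be slow or non-Gaussian. For bounded i.i.d. cookies with expected total drift $\delta$ per site, $X_n$ is of order $n^{\delta/2}$ when $1<\delta<2$. When $2<\delta<4$ the speed is positive but the fluctuations are stable [2, 13, 14]. It is natural to ask whether these regimes exist only on the line.

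**Problem 1.1.** Let $d\ge2$ and let $\mu$ be i.i.d. and uniformly elliptic. Does $\mathbb P_0(A_\ell)>0$ imply that the walk has a deterministic non-zero velocity and Gaussian fluctuations?

For random walk in random environment (RWRE), where $\omega(x,i,\cdot)$ does not depend on $i$, this contains the ballisticity conjecture. Our main result gives a positive answer as soon as the escape has a modest polynomial rate.

**Theorem 1.2.** *Let $\mu$ be i.i.d. and uniformly elliptic. Assume that $d\ge5$, or that $d=4$ and $\mu$ is bounded. Suppose that for some $\ell\ne0$ and some $\gamma>4/(d+1)$,*
$$\mathbb P_0\Big(\liminf_{n\to\infty}\frac{X_n\cdot\ell}{R_n^{\gamma}}>0\Big)>0.\tag{1.1}$$
*Then:*

1. *there is a deterministic $v$ with $v\cdot\ell>0$ such that $X_n/n\to v$, $\mathbb P_0$-a.s.;*
2. *under $\mathbb P_0$, the processes $n^{-1/2}(X_{\lfloor nt\rfloor}-ntv)_{t\ge0}$ converge in law to a Brownian motion with non-degenerate covariance;*
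3. *the regeneration times in direction $\ell$ have moments of all orders.*

Since $R_n\le n+1$, condition (1.1) holds if with positive probability $X_n\cdot\ell\ge n^\gamma$ for all large $n$. The case $\gamma=1$ shows that in these dimensions every ballistic excited random walk satisfies the central limit theorem.

### 1.1 Directional transience implies ballisticity

For many environments (1.1) follows from directional transience alone. Say that $\mu$ is *one-sided* if there is $\ell'\neq0$ such that a.s.
$$\sum_{i=1}^k\sum_{e\in\mathcal E}\omega(0,i,e)\,e\cdot\ell'\ge0\qquad\text{for all }k\ge1.$$
This class contains the positive cookies of [27], and all cookies whose drifts lie in a common hyperplane through the origin, whatever their signs. It also contains every deterministic stack of at most $d$ cookies, because any $d$ vectors lie in a closed half-space.

**Theorem 1.3.** *Let $d\ge8$ and let $\mu$ be i.i.d., uniformly elliptic and one-sided. For every $\ell\ne0$, if $\mathbb P_0(A_\ell)>0$ then all conclusions of Theorem 1.2 hold. In particular $\mathbb P_0(A_\ell)\in\{0,1\}$.*

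No relation between $\ell$ and $\ell'$ is assumed. Conditions for such a zero-one law were asked for in [15, Problem 3.20].

These results fall short of a full solution of Problem 1.1 in two ways. They say nothing about $d=2,3$. Also, for general cookies, we can deduce (1.1) from directional transience only for $\gamma<1/d$ (Remark 5.2).

### 1.2 Previous work

For the original walk, with one cookie per site, positive speed was proved in [4] for $d\ge4$ and by Kozma [16] for $d=2,3$. Bérard and Ramírez [3] proved the central limit theorem. Menshikov, Popov, Ramírez and Vachkovskaia [17] extended these results to a random first cookie with uniformly positive drift, followed by cookies without drift. For competing drifts there are perturbative results based on the lace expansion [10, 11]. All these arguments rely on the sign or the size of the drift.

For RWRE, Sznitman [23] derived ballisticity and the central limit theorem from stretched exponential exit estimates. Berger, Drewitz and Ramírez [6] showed that polynomial estimates of high degree suffice. Recent preprints of OpenAI [18] prove the directional zero-one law and the ballisticity conjecture. Ramírez, Rolla, Sabot and Weng [19] deduce from that work that directional transience implies Sznitman's condition (T). The RWRE case of our theorems is therefore known. Those proofs use the quenched Markov property, which excited walks lack.

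We replace that property by a combinatorial lemma. It is an application of the least action principle for abelian systems [8, 9], and is closely related to Wilson's cycle popping [25]. Regeneration times come from Sznitman and Zerner [24]. Non-intersection of independent paths in high dimension was used for RWRE by Berger [5] and by Berger and Zeitouni [7]. The tree count in Section 3 follows Sidoravicius and Sznitman [21] and Ráth [20]. Lemma 5.1 adapts the argument with tilted records from [18]; see also Simenhaus [22].

### 1.3 Structure of the paper

Section 2 introduces arrow environments and regeneration times, and proves the combinatorial lemma. In Section 3 we define good sites, which capture any walk that visits them, and show that every long path passes close to one. Theorem 1.2 is proved in Section 4 and Theorem 1.3 in Section 5. The Appendix proves the standard facts about regeneration.

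## 2 Preliminaries

Throughout, $\mu$ is i.i.d. and uniformly elliptic. We write $|\cdot|$ for the $\ell^1$ norm and $B_s=\{y\in\mathbb Z^d:|y|\le s\}$. After a lattice symmetry and a rescaling we may assume $\ell_1=1=\max_i|\ell_i|$. We call $h(y)=y\cdot\ell$ the *height* of $y$, so that $h(e_1)=1$ and $|h(y)|\le|y|$. Positive constants $c,C$ may depend on $\mu,\ell,\gamma$ and may change from line to line.

### 2.1 Arrow environments

As in [1, 12], given $\omega$ we sample independent arrows $a(x,i)\in\mathcal E$ with laws $\omega(x,i,\cdot)$. Let $\mathbb P$ be the annealed law of $a$. Under $\mathbb P$ the stacks $a(x,\cdot)$ are i.i.d., and
$$\mathbb P\big(a(x,i)=e\mid a(x,1),\dots,a(x,i-1)\big)\ge\kappa.\tag{2.1}$$

Let $X^x$ be the walk that starts at $x$ and follows $a(y,i)$ on its $i$-th visit to $y$. Each of these walks reads the stacks from the beginning, so they do not consume each other's arrows. The walk $X=X^0$ has law $\mathbb P_0$.

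Given a finite initial segment of a walk, the stacks remain independent, and those it has not read keep their original law. By (2.1), the exit time from a slab $\{|h|\le L\}$ has an exponential tail. In particular a.s. every $X^x$ has infinite range.

**Lemma 2.1.** *Let $F$ be a set of paths along which $h\to\infty$, with $\mathbb P(X\in F)>0$. Then for some $m$ the following event has positive probability: $X$ consists of $m$ steps $e_1$ followed by a translate of a path in $F$, and $h(X_n)\ge1$ for all $n\ge1$.*

*Proof.* There are $m\geq1$ and finite words $w_1,\dots,w_m$ such that, with positive probability, $X\in F$, $h(X_n)\ge1-m$ for all $n$, and $w_i$ is the complete list of arrows that $X$ uses at $-ie_1$. This event says that these $m$ stacks begin with the $w_i$ and that the other stacks lie in a certain set.

Replace each $w_i$ by $e_1w_i$. By (2.1) the new event has positive probability. On it, the walk from $-me_1$ makes $m$ steps $e_1$ and then follows the old path. Now translate by $me_1$. ∎

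### 2.2 Regeneration times

A time $n\ge1$ is a *record* if $h(X_n)>h(X_k)$ for all $k<n$. It is a *regeneration time* if in addition $h(X_k)\ge h(X_n)$ for all $k\ge n$. Let $\tau_1<\tau_2<\cdots$ be the regeneration times and $\tau_0=0$. Put
$$D=\{h(X_n)\ge0\text{ for all }n\},\qquad \hat{\mathbb P}=\mathbb P(\,\cdot\mid D),\qquad H_L=\inf\{n:h(X_n)\ge L\}.$$

One finds a regeneration time by successive *attempts*. The first attempt starts at the first record. An attempt fails when the walk falls below the height at which the attempt started, and the next attempt starts at the next record. An attempt reads only unread stacks. Given the past, it is therefore a copy of $X$ stopped on entering $\{h<0\}$.

**Lemma 2.2.** *Assume $\mathbb P(A_\ell)>0$.*

1. *$\mathbb P(D)>0$. On $\{\sup_n h(X_n)=\infty\}$, and in particular on $D$, a.s. all $\tau_k$ are finite.*
2. *Under $\hat{\mathbb P}$ the pieces of the path between consecutive $\tau_k$, translated to the origin, are i.i.d. Under $\mathbb P(\cdot\mid\tau_1<\infty)$ the translated path after $\tau_1$ has law $\hat{\mathbb P}$ and is independent of the path up to $\tau_1$.*
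3. *$0<\hat{\mathbb E}\,h(X_{\tau_1})<\infty$.*
4. *Under $\hat{\mathbb P}$, the differences of the possible values of $X_{\tau_1}$ generate $\mathbb Z^d$. The value $2e_1$ occurs with at least two different values of $\tau_1$.*

The proof is in the Appendix.

### 2.3 Absorption

The next lemma is deterministic.

**Lemma 2.3 (Absorption).** *Suppose that $X^z$ never returns to $z$ and visits every site finitely often. Then any walk $X^x$ visits $z$ at most once, and after such a visit it stays in the range of $X^z$.*

*Proof.* For $w:\mathbb Z^d\to\{0,1,2,\dots\}$ let
$$I_w(y)=\#\{(y',i):\ i\le w(y'),\ y'+a(y',i)=y\}.$$
This is monotone in $w$, and $I_{w\vee w'}+I_{w\wedge w'}=I_w+I_{w'}$.

Suppose that $X^x$ first visits $z$ at time $T$. Let $u(y)$ count the departures of $X^z$ from $y$, and let $u'(y)$ count the departures of $X^x$ from $y$ before time $T$. Then
$$I_u=u-\delta_z,\qquad I_{u'}=u'+\delta_z-\delta_x,\qquad I_u(z)=0.$$

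Let $m=u\wedge u'$. For $y\ne z$ we have $I_m(y)\le I_u(y)\wedge I_{u'}(y)\le m(y)$. Also $I_m(z)=0=m(z)$. Since $I_m$ and $m$ have the same finite sum, $I_m=m$. Hence $w=u\vee u'$ satisfies
$$I_w+\delta_x=w.$$

It follows that $X^x$ visits every $y$ at most $w(y)$ times. Indeed, consider the first time this fails, say at $y$. So far the walk has used only arrows counted by $w$. The number of its visits to $y$ is therefore at most $I_w(y)+\delta_x(y)=w(y)$, a contradiction.

Thus a site $y$ visited at or after time $T$ has $u'(y)<w(y)$, which forces $u(y)>0$. Finally, $w(z)=1$. ∎

## 3 Good sites

In this section $d\ge4$ and (1.1) holds with some $\gamma>4/(d+1)$. Necessarily $\gamma\le1$ and $\mathbb P(A_\ell)>0$. By Lemmas 2.1 and 2.2 and the law of large numbers, we can fix $c_0>0$ such that the event $G$ on which
$$h(X_n)\ge c_0R_n^\gamma\quad\text{for all }n\ge1,\tag{3.1}$$
$$h(X_{\tau_k})\le k/c_0\quad\text{for all }k\ge1\tag{3.2}$$
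has probability $p>0$. Note that $G\subset D$.

Call a site $z$ *good* if the path $X^z-z$ satisfies (3.1). This depends only on the stacks of height at least $h(z)$. Let
$$\mathcal C=\{y\in\mathbb Z^d:h(y)\ge c_0|y|^\gamma\}.$$
Since $R_n\ge|X_n|$ and $R_n\to\infty$, Lemma 2.3 gives, almost surely,
$$X\text{ visits a good site }z\text{ at most once, and afterwards stays in }z+\mathcal C.\tag{3.3}$$

Call $x$ *$r$-sheltered* if none of $x+e_1,\dots,x+re_1$ is good. The aim of this section is the following estimate.

**Theorem 3.1.** *There are $r\in\mathbb N$ and $b>0$ such that for all $s\ge1$,*
$$\mathbb P\big(\text{some nearest neighbour path of $r$-sheltered sites joins $0$ to distance $s$}\big)\le Ce^{-cs^b}.$$

We first show that the walk is well spread out. For $m\ge1$ let
$$\nu_m(x)=\frac1m\sum_{k=m}^{2m-1}\hat{\mathbb P}(X_{\tau_k}=x),$$
and let $\nu_0=\delta_0$.

**Lemma 3.2.** *$\|\nu_m\|_2^2\le Cm^{-(d+1)/2}$ for $m\geq 1$.*

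*Proof.* Let $\phi$ be the characteristic function of $X_{\tau_1}$ under $\hat{\mathbb P}$. By Lemma 2.2(4), $|\phi(t)|\le e^{-c|t|^2}$ on $[-\pi,\pi]^d$. Parseval's identity and the formula for a geometric sum give
$$\|\nu_m\|_2^2\le C\int_{[-\pi,\pi]^d}e^{-cm|t|^2}\min\Big\{1,\frac{4}{m^2(\operatorname{Im}\phi(t))^2}\Big\}\,dt.$$

By Lemma 2.2(3), $\operatorname{Im}\phi$ has derivative $\hat{\mathbb E}[h(X_{\tau_1})\cos(t\cdot X_{\tau_1})]$ in direction $\ell$. This is continuous and positive at $0$, so it is at least $c$ on a ball $U$ around $0$.

Hence, on each chord of $U$ parallel to $\ell$, the minimum has integral at most $C/m$. Integrating the Gaussian factor over the $d-1$ orthogonal directions contributes $Cm^{-(d-1)/2}$. The integral outside $U$ is exponentially small in $m$. ∎

Define
$$g(y)=\mathbb P(G,\ X\text{ visits }y),\qquad q(z)=\sum_yg(y)g(y-z).$$
For a finite non-empty set $S$ with uniform probability measure $u_S$, define its *energy*
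$$Q(S)=\|g*u_S\|_2^2=\frac1{|S|^2}\sum_{z,z'\in S}q(z-z').$$

**Lemma 3.3.** *There is $\varepsilon\in(0,1)$ such that $q(z)\le C(1+|z|)^{-\varepsilon}$. If $\gamma=1$, then also $Q(B_s)\le Cs^{3-d}$ for $s\ge1$.*

*Proof.* Let $g_j(y)$ be the probability that $G$ occurs and $X_n=y$ for some $n$ with $2^j\le R_n<2^{j+1}$. Then $g\le\sum_{j\ge0}g_j$, and $g_j$ is supported in $B_{2^{j+1}}$.

Put $m_j=\lfloor c_0^22^{j\gamma}/2\rfloor$. On $G$, (3.1) and (3.2) give $R_{\tau_k}<2^j$ for $1\le k<2m_j$. So a site counted by $g_j$ is among the first $2^{j+1}$ distinct sites of the path after $\tau_k$. Using Lemma 2.2(2) and averaging over $k$,
$$g_j\le\nu_{m_j}*\rho_j,\qquad \rho_j(y)=\hat{\mathbb P}\big(y\text{ is among the first $2^{j+1}$ distinct sites visited}\big).$$
This also holds when $m_j=0$. Since $\|\rho_j\|_1=2^{j+1}$, Lemma 3.2 yields
$$\|g_j\|_2\le C\,2^{j(1-\gamma(d+1)/4)}.\tag{3.4}$$

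The exponent is negative. Thus $g\in\ell^2$, and $\|g\mathbf 1_{\{|y|\ge s\}}\|_2\le Cs^{-\varepsilon}$ for some $\varepsilon\in(0,1)$. In every term of $q(z)$, one of $|y|$ and $|y-z|$ is at least $|z|/2$. The first claim follows by Cauchy–Schwarz.

Now let $\gamma=1$. The heights $h(X_{\tau_k})$ form a renewal process, so any translate of $B_s$ contains on average at most $Cs$ of the points $X_{\tau_k}$. Therefore
$$\|\nu_{m_j}*u_{B_s}\|_2^2\le\|\nu_{m_j}*u_{B_s}\|_\infty\le Cs^{1-d}2^{-j}.$$
Together with (3.4) this gives
$$\|g_j*u_{B_s}\|_2\le C\min\{2^{j/2}s^{(1-d)/2},\ 2^{j(3-d)/4}\}.$$
Summing over $j$, with the first bound for $2^j\le s^2$ and the second otherwise, gives $Cs^{(3-d)/2}$. ∎

A second moment argument would now show that $S$ contains a good site with probability close to one. We need an exponential bound. We obtain it by trying many sites in turn and abandoning each trial before it reveals too much.

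**Lemma 3.4.** *For every finite non-empty $S$,*
$$\mathbb P(S\text{ contains no good site})\le\exp\Big(-\frac{p^3}{32\,Q(S)}\Big).$$

*Proof.* Write $Q=Q(S)$, $\lambda=4Q/p$, and $\psi=g*u_S$, viewed as a measure on $\mathbb Z^d$. Let $Z_1,Z_2,\dots$ be independent uniform points of $S$, independent of the arrows, and let $K_0=\emptyset$.

In trial $i$ we follow $X^{Z_i}$. Before each step we abandon the trial if one of the following holds:

- the current site lies in $K_{i-1}$;
- the set of sites visited in this trial, including the current one, has $\psi$-measure larger than $\lambda$;
- the path $X^{Z_i}-Z_i$ has violated (3.1).

If the trial is never abandoned, $Z_i$ is good. Otherwise let $K_i$ be the union of $K_{i-1}$ and the finitely many sites whose stacks this trial has read. By construction $\psi(K_i)\le i\lambda$.

Condition on the outcomes of $i-1$ abandoned trials. The stacks outside $K_{i-1}$ are still i.i.d., and trial $i$ reads no others. So we may compute its chance of success in an entirely fresh environment.

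There, $X^{Z_i}-Z_i\in G$ with probability $p$. The probability that this happens and the walk visits a given site $y$ is $\psi(y)$. Hence the probability that it happens and the walk meets $K_{i-1}$ is at most $\psi(K_{i-1})$. By Markov's inequality, the probability that it happens and the range has $\psi$-measure larger than $\lambda$ is at most $\lambda^{-1}\sum_y\psi(y)^2=p/4$.

Trial $i$ therefore succeeds with conditional probability at least $3p/4-(i-1)\lambda$. This is at least $p/2$ as long as $i-1\le p^2/(16Q)$. So all these trials are abandoned with probability at most $(1-p/2)^{p^2/(16Q)}$. ∎

*Proof of Theorem 3.1.* Fix an integer $l\ge4$ with $l^\varepsilon\ge4$, and let $L_n=2rl^n$, where $r\ge2$. Until $r$ is chosen, constants do not depend on it.

The only $0$-configuration rooted at $x$ is $\{x\}$. An *$n$-configuration rooted at $x$* is the union of two $(n-1)$-configurations, one rooted at $x$ and one rooted at a site at distance $3L_{n-1}$ from $x$. By induction, an $n$-configuration has $2^n$ points and lies within distance $L_n$ of its root, and its two halves are at distance at least $L_{n-1}$.

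Every path from $x$ to distance $L_n$ contains an $n$-configuration rooted at $x$. This again follows by induction: the path meets a site at distance $3L_{n-1}$ from $x$, and then moves at least $L_{n-1}$ away from that site.

The number $N_n$ of $n$-configurations rooted at $0$ satisfies $N_n\le(7L_{n-1})^dN_{n-1}^2$. Hence
$$\log N_n\le C2^n\log r.$$

Fix an $n$-configuration, and let $S$ be the union of the segments $\{x+e_1,\dots,x+re_1\}$ over its points $x$. Then $|S|=2^nr$. Seen from any one segment, the others fall into groups indexed by $0\le k<n$, where group $k$ has $2^k$ segments at distance at least $rl^k$. By Lemma 3.3, for every $z\in S$,
$$\sum_{z'\in S}q(z-z')\le Cr^{1-\varepsilon}+C\sum_{k\ge0}2^kr\,(rl^k)^{-\varepsilon}\le Cr^{1-\varepsilon}.$$
Thus $Q(S)\le C2^{-n}r^{-\varepsilon}$.

By Lemma 3.4 and a union bound, a path of $r$-sheltered sites joins $0$ to distance $L_n$ with probability at most
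$$\exp\big(C2^n\log r-c2^nr^\varepsilon\big).$$
For $r$ large this is at most $e^{-2^n}$. The theorem follows with $b=\log2/\log l$. ∎

## 4 Proof of the main result

Theorem 1.2 rests on the following tail estimates.

**Proposition 4.1.** *Let $d\ge4$ and assume (1.1) with $\gamma>4/(d+1)$. Then $\tau_1<\infty$ a.s., and for all $t\ge2$:*

1. *$\mathbb P(\max_{n\le\tau_1}|X_n|>t)\le Ce^{-t^c}$;*
2. *if $\mu$ is bounded, $\mathbb P(\tau_1>t)\le Ce^{-t^c}$;*
3. *if $d\ge5$, $\mathbb P(\tau_1>t)\le Ce^{-c(\log t)^{d-3}}$.*

We first deduce the theorem and then prove the proposition.

*Proof of Theorem 1.2.* By Proposition 4.1, $\tau_1$ has all moments under $\mathbb P$, and hence under $\hat{\mathbb P}$. This gives part 3. By Lemma 2.2 and the law of large numbers, part 1 holds with $v=\hat{\mathbb E}X_{\tau_1}/\hat{\mathbb E}\tau_1$.

After its first step, $(X_{\tau_k}-\tau_kv)_k$ is a centred random walk with square integrable increments. Moreover $\tau_k/k\to\hat{\mathbb E}\tau_1$ and $n^{-1/2}\max_{k\le n}(\tau_{k+1}-\tau_k)\to0$ a.s. Donsker's theorem and a time change give part 2, with covariance matrix
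$$\frac{\operatorname{Cov}_{\hat{\mathbb P}}(X_{\tau_1}-\tau_1v)}{\hat{\mathbb E}\tau_1}.$$

Suppose $\xi\cdot(X_{\tau_1}-\tau_1v)=0$ holds $\hat{\mathbb P}$-a.s. The second assertion of Lemma 2.2(4) gives $\xi\cdot v=0$, and then the first gives $\xi=0$. So the covariance is non-degenerate. ∎

For the rest of this section the hypotheses of Proposition 4.1 hold, and $r,b$ are as in Theorem 3.1. The next lemma says that the walk cannot move out of a translate of $\mathcal C$ many times in a row.

**Lemma 4.2.** *Let $N\ge1$ and $s\ge r$ be integers, and let $T_0\le T_1\le\cdots$ be stopping times of $X$. Let $E_k$ be the event that $T_k<\infty$, that $|X_{T_i}|\le N$ for $i\le k$, and that*
$$X_{T_{i+1}}-X_{T_i}\notin B_{2s}+\mathcal C\qquad\text{for }i<k.$$
*Then $\mathbb P(E_k)\le CN^de^{-cs^b}+e^{-cks^{-d}}$.*

*Proof.* Let $\eta$ be the probability that some path of $r$-sheltered sites starts in $B_N$ and reaches distance $s$ from its starting point. By Theorem 3.1, $\eta\le CN^de^{-cs^b}$.

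Fix $i$. On $E_i$, let $T'$ be the first time after $T_i$ at which $X$ is at distance $s$ from $X_{T_i}$. It is a.s. finite. For $y\in B_s$ and $1\le j\le r$, let $F_{y,j}$ be the event that $E_i$ occurs, $X$ visits $x=X_{T_i}+y$ during $[T_i,T']$, and $x+je_1$ is good.

The union of these events has probability at least $\mathbb P(E_i)-\eta$. So for some deterministic $y$ and $j$,
$$\mathbb P(F_{y,j})\ge cs^{-d}\big(\mathbb P(E_i)-\eta\big).$$

Condition on the path up to its first visit to $x$ in $[T_i,T']$, and on all stacks of height at least $h(x)+j$. This information determines $F_{y,j}$. The sites $x,\dots,x+(j-1)e_1$ have smaller height. By (2.1), the next $j$ steps all equal $e_1$ with conditional probability at least $\kappa^r$.

If this happens on $F_{y,j}$, the walk reaches a good site without leaving $X_{T_i}+B_{2s}$. By (3.3), it lies in $X_{T_i}+B_{2s}+\mathcal C$ at all times after $T_i$, so $E_{i+1}$ fails. Hence
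$$\mathbb P(E_{i+1})-\eta\le(1-cs^{-d})\big(\mathbb P(E_i)-\eta\big),$$
and the lemma follows by iteration. ∎

For an integer $L\geq 1$ put $N=\lceil L^{2+1/\gamma}\rceil$, and let $T$ be the exit time from
$$\{y:\ |h(y)|<2L,\ |y|<N\}.$$
Let $V_L$ be the event that $h(X_T)\ge2L$ and $h(X_n)\ge0$ for $H_L\le n\le T$.

**Lemma 4.3.** *$\mathbb P(V_L^c)\le Ce^{-L^c}$.*

*Proof.* We may assume that $L$ is large. We apply Lemma 4.2 with $s=\lfloor L^{1/(2d+2)}\rfloor$.

First let $T_i$ be the first time at which $|X_n|\ge iN/L$. If $|X_T|=N$, then the first $L$ increments $X_{T_{i+1}}-X_{T_i}$ have length at least $L^{1+1/\gamma}-1$ and height at most $4L+2$. A point of $B_{2s}+\mathcal C$ of such height has length at most $CL^{1/\gamma}$. So $E_L$ occurs, and $\mathbb P(|X_T|=N)\le Ce^{-L^c}$.

Next let $\sigma$ be a stopping time, and let $T_i$ be the first $n\ge\sigma$ with $h(X_n)\le h(X_\sigma)-i(2s+2)$. The increments now have height less than $-2s$, so they lie outside $B_{2s}+\mathcal C$. If the walk descends to height $h(X_\sigma)-L$ during $[\sigma,T]$, then $E_k$ occurs with $k=\lfloor L/(2s+2)\rfloor$. Since $ks^{-d}\ge c\sqrt L$, this too has probability at most $Ce^{-L^c}$.

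Taking $\sigma=0$ and $\sigma=H_L$ completes the proof. ∎

*Proof of Proposition 4.1.* By Lemma 4.3, $\sup_nh(X_n)=\infty$ a.s., so $\tau_1<\infty$ a.s.

*Part 1.* Suppose that $X$ enters $\{h<0\}$, and that its maximal height before doing so lies in $[L,2L)$. Then $V_L$ fails. So, given the past, an attempt rises by at least $m$ and then fails with probability at most
$$\sum_{j\ge0}\mathbb P(V_{2^jm}^c)\le Ce^{-m^c}.$$
Outside an event of probability $(1-\mathbb P(D))^m+Cme^{-m^c}$, one of the first $m$ attempts succeeds and each earlier one rises by less than $m$. In that case $h(X_{\tau_1})\le 1+(m-1)(m+1)=m^2$.

If also $V_{m^2}$ occurs, then $\tau_1$ precedes the corresponding exit time. Hence $\max_{n\le\tau_1}|X_n|\le Cm^{4+2/\gamma}$. This proves part 1.

*Part 2.* Arrows beyond the $M$-th are uniform and independent of the others. From any time, the walk can therefore be coupled with a simple random walk until it next uses one of the first $M$ arrows of a stack.

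Consequently, in each block of $CL^2$ steps, with conditional probability at least $1/2$ the walk leaves $B_L$ or uses one of the $M|B_L|$ such arrows in $B_L$. Take $L=t^{1/(d+3)}$. There are $cL^{d+1}$ blocks before time $t$. By Chernoff's bound, the walk stays in $B_L$ until time $t$ with probability at most $Ce^{-cL^{d+1}}$. Together with part 1 this proves part 2.

*Part 3.* By part 1, the number of sites in a regeneration piece is integrable. The law of large numbers then gives (1.1) with $\gamma=1$. We now use Section 3 with this value of $\gamma$.

Let $t$ be large and $L=t^{1/(2d)}$. Call a stack *regular* if, for every $k\ge t^{1/4}$, each direction occurs at least $\kappa k/2$ times among its first $k$ arrows. By (2.1) and Chernoff's bound, all stacks in $B_{2L}$ are regular except with probability $Ce^{-t^c}$.

Suppose that they are regular, that $\tau_1>t$, and that $\max_{n\le\tau_1}|X_n|\le L$. Then some $x\in B_L$ is visited at least $3^{-d}\sqrt t$ times. Let $s=\lfloor c\log t\rfloor$ with $c$ small. By regularity and induction on the distance from $x$, every site of $x+B_s$ is visited at least
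$$3^{-d}\sqrt t\,(\kappa/2)^s\ge t^{1/4}\ge2$$
times. By (3.3), $x+B_s$ contains no good site.

By Lemmas 3.3 and 3.4, such an $x$ exists with probability at most $C\sqrt t\,e^{-cs^{d-3}}$. Since $d-3\ge2$, this and part 1 prove part 3. ∎

## 5 From directional transience to polynomial speed

Here we assume only $\mathbb P(A_\ell)>0$. Let $W_L=\max_{n\le H_L}|X_n|$. Throughout this section $L$ and $s$ range over $1,2,4,8,\dots$. By Lemma 2.2 and the law of large numbers,
$$\frac{h(X_n)}{\max_{k\le n}h(X_k)}\longrightarrow1\qquad\hat{\mathbb P}\text{-a.s.}\tag{5.1}$$

**Lemma 5.1.** *For every $\alpha>0$, $\sup_L\hat{\mathbb E}W_L/L^{1+\alpha}<\infty$.*

*Proof.* Each $\hat{\mathbb E}W_L$ is finite, since exit times from slabs have exponential tails. If the claim fails, there are arbitrarily large $L$ at which the ratio exceeds all its earlier values. For such $L$ put $\lambda=\hat{\mathbb E}W_L/L$. Then $\lambda\to\infty$ along these $L$, and
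$$\hat{\mathbb E}W_s\le\lambda s\,(s/L)^\alpha\qquad\text{for }s\le L.$$

*Step 1.* Fix $\eta>0$. We claim that for large such $L$,
$$\hat{\mathbb P}(W_s\le\eta\lambda s\text{ for all }s\le L)\ge3/4.\tag{5.2}$$
Let $s_0=2^{-m}L$. By Markov's inequality, the scales $s\le s_0$ contribute at most $C_\alpha2^{-m\alpha}/\eta$ to the probability of failure.

For the other $m$ scales, cut the path into i.i.d. blocks. Each block ends at the first regeneration time at least $s_0/2$ above its start. For fixed $m$, with probability tending to one as $L\to\infty$, each of the first $2^{m+1}$ blocks has height less than $s_0$.

On that event, for $s_0<s\le L$, $W_s$ is at most a sum of $2s/s_0$ variables distributed as $W_{s_0}$. This sum has mean at most $2\lambda s2^{-m\alpha}$. So these scales contribute at most $2m2^{-m\alpha}/\eta+o(1)$. Choosing $m$ large proves (5.2).

*Step 2.* By (5.1) there is an integer $A\ge1$, independent of $\eta$ and $L$, such that with $\hat{\mathbb P}$-probability at least $3/4$,
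$$h(X_n)+A\ge\tfrac12\max_{k\le n}h(X_k)\qquad\text{for all }n.$$
Suppose that this event and the event in (5.2) both occur. For $n\le H_L$, the least $s$ with $n\le H_s$ satisfies $s\le4(h(X_n)+A)$. Hence $|X_n|\le\theta(h(X_n)+A)$, where $\theta=4\eta\lambda$. We may assume $\theta\ge2$.

Now put $2A$ steps $e_1$ in front of such a path. We find that with $\mathbb P$-probability at least $c_1=\kappa^{2A}\mathbb P(D)/2$, the walk reaches height $L$ without leaving the cone $\{y:|y|\le\theta h(y)\}$.

*Step 3.* Fix $e\in\mathcal E$ and let $f(y)=y\cdot e+\theta h(y)$. On the cone, $0\le f\le2\theta h$. Let $\sigma$ be the exit time from $\{0\le h<L\}$, and let $T_k$ be the first time at which $f(X_n)\ge6k\theta L$.

At time $T_k$, no stack in the translate of the cone by $X_{T_k}$ has been read. So on $\{T_k<\sigma\}$, with conditional probability at least $c_1$, the walk leaves the slab before $T_{k+1}$. Thus $\mathbb P(T_k<\sigma)\le(1-c_1)^k$.

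On $D$ we have $\sigma=H_L$ and $X_n\cdot e\le f(X_n)$. Summing over $k$ and $e$ gives
$$\lambda L=\hat{\mathbb E}W_L\le C\theta L=4C\eta\lambda L,$$
with $C$ independent of $\eta$. For small $\eta$ this is a contradiction. ∎

*Proof of Theorem 1.3.* Let $\alpha>0$. By Lemma 5.1 and the Borel–Cantelli lemma, a.s. on $D$ we have $W_L\le L^{1+2\alpha}$ for all large $L$.

Let $Y_n$ be the martingale part of $X_n\cdot\ell'$ under $P_\omega$. The compensator is a sum, over sites, of partial sums of cookie drifts in direction $\ell'$. Since $\mu$ is one-sided, $X_n\cdot\ell'\ge Y_n$.

The increments of $Y$ are bounded, and by uniform ellipticity their conditional variances are bounded below. By optional stopping, $Y$ leaves $(-s^{1+\alpha},s)$ at the lower end with probability at most $Cs^{-\alpha}$, and the exit time has mean at most $Cs^{2+2\alpha}$. By Borel–Cantelli, a.s. for all large $s$, $Y$ reaches $s$ by time $s^{2+3\alpha}$.

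Combining the two bounds, a.s. on $D$,
$$H_L\le CL^{(1+2\alpha)(2+3\alpha)}\qquad\text{for all large }L.$$
Since $\alpha$ is arbitrary, (5.1) gives (1.1) for every $\gamma<1/2$. For $d\ge8$ we have $4/(d+1)<1/2$, so Theorem 1.2 applies. ∎

**Remark 5.2.** For $n\le H_L$ we have $R_n\le(2W_L+1)^d$. So Lemma 5.1 gives (1.1) for every $\gamma<1/d$, with no assumption on the drifts. To settle Problem 1.1 for $d\ge5$, it would suffice to raise this exponent above $4/(d+1)$.

## Appendix A. Proof of Lemma 2.2

The arguments are those used for RWRE [22, 24]. The renewal argument in part 3 is due to Zerner.

*Parts 1 and 2.* Lemma 2.1 gives $\mathbb P(D)>0$. Since the walk leaves every slab, $\sup_nh(X_n)=\infty$ a.s. on $D$. On $\{\sup_nh(X_n)=\infty\}$ every failed attempt is followed by another, and each attempt succeeds with conditional probability $\mathbb P(D)$. So $\tau_1<\infty$ a.s. on this event.

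Let $\pi$ be a finite path from $0$ to a site $z$ that ends at a record, and in which the height falls below that of every earlier record before the end. Then $X$ equals $\pi$ up to time $\tau_1$ exactly when $X$ begins with $\pi$ and $X^z$ never goes below height $h(z)$.

These two events depend on the stacks in $\{h<h(z)\}$ and $\{h\ge h(z)\}$ respectively, so they are independent. On their intersection, $X$ follows $X^z$ after time $\tau_1$, and $\pi$ determines whether $D$ occurs. The later regeneration times of $X$ are those of $X^z$. Iterating gives parts 1 and 2.

*Part 3.* The times $H_1,H_2,\dots$ are distinct records, and $h(X_{H_k})<k+1$. Also
$$\mathbb P(D,\ H_k\text{ is a regeneration time})=\mathbb P(X\text{ reaches height $k$ before entering }\{h<0\})\,\mathbb P(D)\ge\mathbb P(D)^2.$$
So under $\hat{\mathbb P}$ the renewal function of $(h(X_{\tau_k}))_k$ grows at least linearly. By the elementary renewal theorem, $\hat{\mathbb E}h(X_{\tau_1})\le1/\mathbb P(D)$.

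*Part 4.* By (2.1), each of the following sequences of steps is a possible first piece under $\hat{\mathbb P}$:

- the single step $e_1$;
- for any $k\ge1$, the pair $e_1,-e_1$ repeated $k$ times, followed by $e_1,e_1$;
- for $i\ge2$ and $e\in\{\pm e_i\}$ with $h(e)\le0$, the steps $e_1,-e_1,e_1,e$, followed by steps $e_1$ until the height exceeds $1$.

Their displacements are $e_1$, $2e_1$, and $e+2e_1$ or $e+3e_1$. The differences of these vectors generate $\mathbb Z^d$. The pieces of the second kind have the same displacement and different durations. ∎
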